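# Dynamic cavity equations on arbitrary time scales for Ising spin systems on partially symmetric random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mimura and Coolen derived closed equations for the path statistics of parallel Ising dynamics on sparse directed random graphs, for a fixed number of time steps and independent initial spins. We prove that these equations govern the system on all time scales, provided the reciprocal links do not percolate. They hold at almost every time, at every positive temperature, and from every initial state, including states chosen with knowledge of the graph. In particular they hold in the non-equilibrium stationary state. The proof rests on a new entropy inequality for random directed graphs.

## 1. Introduction

Spin systems on finitely connected directed graphs are standard models of neural and gene regulation networks. They lack detailed balance, so even their stationary states must be found from the dynamics. After the solution of extremely diluted asymmetric models [1], closed equations for single-spin path probabilities were obtained for partially symmetric Poissonian graphs [2], and then for arbitrary degree distributions by Mimura and Coolen [3] and by Neri and Bollé [4]. Equations of this kind now have rigorous derivations [5, 6] and extensions to continuous variables [7]. They also underlie approximation schemes and matrix product algorithms, including algorithms that work directly at infinite time [8–10].

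These derivations take the system size $N$ to infinity at fixed time. They use the fact that the sites able to influence a given spin form a tree, which fails after a time of order $\ln N$. From then on the inputs of a spin share their ancestors, and the state of the system is correlated with the graph. The long-time behaviour of such equations, and their relation to stationary states, are listed as open problems in [11]. The results beyond logarithmic times that we know of use weak interactions or special structure, such as linearity [12] or monotonicity and duality [13].

In this paper we remove the restrictions on time and on the initial state, for every graph symmetry up to the percolation threshold of the reciprocal links. For 3-regular graphs this allows up to half of the links to be reciprocal. No condition is placed on the strength of the interactions.

We first use a counting argument, of the kind developed in [14, 15], to show that any dependence between the inputs of a spin must be frozen in time. We then exclude frozen dependence by showing that self-consistent local laws can be realized on a random directed graph, simultaneously for all labellings of its sites. This is the main new tool. The second moment criterion of [16] realizes a prescribed process on a typical graph, whereas here the labels may be chosen after the graph has been seen.

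## 2. Model definitions

We use the model of [3]. The spins $\sigma_i\in\{-1,1\}$, $i=1,\dots,N$, are updated independently and in parallel according to

$$
\mathrm{Prob}[\sigma_i(t+1)=\sigma\mid\boldsymbol\sigma(t)]=\frac{e^{\beta\sigma h_i(t)}}{2\cosh\beta h_i(t)},\qquad h_i(t)=\theta+\frac1c\sum_{j\ne i}c_{ij}J_{ij}\sigma_j(t). \tag{1}
$$

Here $\beta<\infty$ and the field $\theta$ is constant. The bonds $J_{ij}=J_{ji}$ are drawn independently from a discrete distribution $\tilde p$.

For $i<j$ the entry $c_{ij}\in\{0,1\}$ equals 1 with probability $c/N$. The entry $c_{ji}$ copies $c_{ij}$ with probability $\varepsilon$, and is otherwise drawn afresh. This law is conditioned on the in-degrees $k_i=\sum_jc_{ij}$, which are independent samples from $p(k)$. We assume that $p$ has mean $c>0$ and finite second moment, and that

$$
\varepsilon<1,\qquad \varepsilon c_2\le1,\qquad\text{where } c_2=\frac1c\sum_kk(k-1)p(k). \tag{2}
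$$

A *cluster* is a connected component of the graph of reciprocal links. Each one-way link into a cluster occupies a *slot*, and the site it comes from is the *source* of that slot. The *type* $\tau$ of a cluster records its reciprocal links, its slots and all their bonds, but not the sources. It has $|\tau|$ spins and $d_\tau$ slots, numbered according to a fixed representative of the type.

Consider the following random tree. The root has $k$ incoming links with probability $p(k)$. Every other vertex has $k$ further incoming links with probability $(k+1)p(k+1)/c$. Each such link is independently reciprocal with probability $\varepsilon$, in which case it leads to a new vertex, and is otherwise a slot. By (2) the tree is almost surely finite. We write $\alpha_\tau|\tau|$ for the probability that it has type $\tau$, so that $\sum_\tau\alpha_\tau|\tau|=1$.

Only two properties of the ensemble will be used, both verified in Appendix A.

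* **(G1)** The number $n_\tau$ of clusters of type $\tau$ obeys $n_\tau/N\to\alpha_\tau$ in probability.
* **(G2)** Given the clusters, the sources are independent uniform sites, conditioned on an event whose probability is bounded away from zero.

We denote averages over the process (1) by $\langle\cdots\rangle$. Entropy, mutual information and relative entropy are written $H$, $I$ and $D(\cdot\|\cdot)$.

## 3. Closed equations on arbitrary time scales

### 3.1. The order parameter equations without an initial time

For paths that start at time $t_0$ from independent spins with law $p_0$, the equations of [3] are

$$
P(\boldsymbol\sigma)=\sum_kp(k)F_k(\boldsymbol\sigma|\mathbf 0),\qquad Q(\boldsymbol\sigma|\boldsymbol\theta')=\sum_k\frac{(k+1)p(k+1)}{c}F_k(\boldsymbol\sigma|\boldsymbol\theta'), \tag{3}
$$

with

$$
F_k(\boldsymbol\sigma|\boldsymbol\theta')=\sum_{\{J_\ell,\boldsymbol\sigma_\ell\}}\prod_{\ell=1}^k\tilde p(J_\ell)\Big[\varepsilon Q\big(\boldsymbol\sigma_\ell\big|\tfrac{J_\ell}{c}\boldsymbol\sigma\big)+(1-\varepsilon)P(\boldsymbol\sigma_\ell)\Big]\,p_0[\sigma(t_0)]\prod_{t\ge t_0}\frac{e^{\beta\sigma(t+1)h(t)}}{2\cosh\beta h(t)} \tag{4}
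$$

and $h(t)=\theta+\theta'(t)+c^{-1}\sum_\ell J_\ell\sigma_\ell(t)$.

Hold $P$ fixed inside the square brackets. Iterating the equation for $Q$ then sums over the tree of section 2, branch by branch. The right-hand side of the equation for $P$ is therefore the law of the root's path when the slots receive independent paths with law $P$.

This form allows us to send $t_0\to-\infty$. A cluster driven by given input paths $z=(z_1,\dots,z_{d_\tau})$ is a finite Markov chain with transition probabilities bounded below. It can thus be run with independent noise that resets it to a uniformly random state with some probability $\delta_\tau>0$ at each step. Started in the remote past, its path $u=(u_1,\dots,u_{|\tau|})$ has a unique law $W_\tau(\mathrm du|z)$. For a law $P$ on $\{-1,1\}^{\mathbb Z}$ we define

$$
\nu_\tau[P]=P^{\otimes d_\tau}(\mathrm dz)\,W_\tau(\mathrm du|z),\qquad \mathcal M[P]=\sum_\tau\alpha_\tau\sum_{i=1}^{|\tau|}\big(\text{law of }u_i\text{ under }\nu_\tau[P]\big). \tag{5}
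$$

In the limit $t_0\to-\infty$, equations (3) become

$$
P=\mathcal M[P]. \tag{6}
$$

We compare path laws by the metric $\mathrm{dist}=\sum_{\ell\ge1}2^{-\ell}\,\mathrm{TV}_{[-\ell,\ell]}$, built from the total variation distances on finite time windows. The resets make the maps (5) continuous.

For a trajectory of the finite system, let $\hat P_s$ be the empirical law of the $N$ spin paths, with the origin of time moved to $s$. Let $\hat\mu_{\tau,s}$ be the corresponding empirical law of the pair (source paths $z$, cluster path $u$) over the clusters of type $\tau$. Paths are extended as constants before time 0.

**Theorem.** *Assume (2). There are sets $\mathcal G_N$ of graphs with bonds, of probability tending to one, such that*

$$
\lim_{N,T\to\infty}\ \sup_{G\in\mathcal G_N}\ \max_{\boldsymbol\sigma(0)}\ \frac1T\sum_{s=0}^{T-1}\big\langle\mathrm{dist}\big(\hat P_s,\mathcal M[\hat P_s]\big)\big\rangle=0. \tag{7}
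$$

*The same holds for $\mathrm{dist}(\hat\mu_{\tau,s},\nu_\tau[\hat P_s])$, for every type with $\alpha_\tau>0$. No relation between $N$ and $T$ is required.*

Because the initial state is arbitrary, (7) applies to every sufficiently long time interval, however late it begins. The second assertion says that the paths entering a cluster remain independent, as they would be on a tree. The rest of this section proves the theorem.

### 3.2. Counting bounds

We work for now in a more general setting. The sites are divided into blocks $a=1,\dots,n$, and block $a$ has $d_a$ slots. The *wiring* $x=(x_a)$, with $x_a\in\{1,\dots,N\}^{d_a}$, lists the sources, which are independent and uniform. By (G2), statements that hold with probability tending to one transfer to our ensemble.

Sites take values in a finite alphabet $A$. A *channel* $q_a(u|z)$ is a conditional law for the values $u$ on block $a$, given the values $z$ at its sources. A configuration $y\in A^N$ has empirical law $\hat y$ and weight

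$$
q_x(y)=\prod_aq_a(y_a|y_{x_a}),\qquad\text{and we put}\quad Z(x;q)=\sum_yq_x(y).
$$

A *class* is a set of blocks with a common size and number of slots.

**Lemma 1.** *Fix $\zeta>0$. Each of the following holds with probability tending to one.*

*(a) Fix the channels, and let a class of $n_\tau$ blocks share the channel $q$. For all $P$ and $\mu$, the total weight of the $y$ for which $\hat y=P$ and $(y_{x_a},y_a)$ has empirical law $\mu$ over that class is at most $\exp[\zeta N-n_\tau D(\mu\|P^{\otimes d_\tau}q)]$.*

*(b) Let the blocks fall into finitely many classes. For all $(\mu_\tau)$, the number of $y$ with these empirical laws is at most*

$$
\exp\Big\{\zeta N+\sum_\tau n_\tau\big[H_{\mu_\tau}(u|z)-D(\mu_\tau(z)\|\hat y^{\otimes d_\tau})\big]\Big\}.
$$

*(c) Fix a finite set of channels. Then $Z(x;q)\le e^{\zeta N}$ for all assignments of these channels to the blocks.*

*Proof.* For fixed $y$ the vectors $y_{x_a}$ are independent, with laws $\hat y^{\otimes d_a}$. Hence, for any event $\mathcal E$ concerning the pairs $(y_{x_a},y_a)$,

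$$
\mathbb E\sum_{y:\hat y=P}q_x(y)\mathbf 1_{\mathcal E}\le\mathrm{Prob}\big[\mathcal E\text{ holds for independent pairs with laws }P^{\otimes d_a}q_a\big]. \tag{8}
$$

The probability that $n$ independent samples from $\nu$ have empirical law $\mu$ is at most $e^{-nD(\mu\|\nu)}$, and there are only polynomially many empirical laws. Markov's inequality now gives (a).

For (b), use (8) with the channels $\mu_\tau(u|z)$. Each configuration being counted then has weight $\exp[-\sum_\tau n_\tau H_{\mu_\tau}(u|z)]$.

For (c), note that $Z^r$ is a partition function of the same form with alphabet $A^r$. So (8) gives $\mathbb EZ^r\le(N+1)^{|A|^r}$. For large fixed $r$, Markov's inequality outweighs the $e^{O(N)}$ possible assignments. ∎

### 3.3. An entropy inequality for self-consistent channels

Let there be finitely many classes, and give each site a label from a finite set. The *profile* $b_a$ of a block consists of its class, the labels of its sites and the labels of its sources. Let $n_b$ count the blocks with profile $b$.

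Assign a strictly positive law $\pi_\kappa$ on $A$ to each label $\kappa$, and a channel $q_b$ to each profile $b$. Write $\pi_b^{\rm in}$ for the product of the laws $\pi_\kappa$ of the source labels in $b$. We call the system $(\pi,q)$ *consistent* if, for inputs drawn from $\pi_b^{\rm in}$, each output site of $q_b$ has the law $\pi_\kappa$ of its own label. We call $y$ *$\zeta$-typical* if, for all $b,z,u$,

$$
\big|\#\{a:\ b_a=b,\ y_{x_a}=z,\ y_a=u\}-n_b\,\pi_b^{\rm in}(z)q_b(u|z)\big|\le\zeta N.
$$

**Proposition 2.** *Fix a consistent system with strictly positive channels, and $\zeta,\gamma_0\in(0,1)$. With probability tending to one the wiring is such that, for every labelling that uses each label at least $\gamma_0N$ times,*

$$
\sum_{y\ \zeta\text{-typical}}\ \prod_aq_{b_a}(y_a|y_{x_a})\ge e^{-\zeta N}. \tag{9}
$$

The proof is in Appendix B.

We can now define $\mathcal G_N$. Consider (G1), Lemma 1 and Proposition 2 for all finite time windows, all finite sets of types and labels, rational tolerances, and countable dense sets of positive consistent systems. These are countably many statements. A diagonal choice gives sets $\mathcal G_N$, of probability tending to one, on which each statement holds for all large $N$.

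Take graphs in $\mathcal G_N$ and any labellings whose label frequencies have positive limits and for which $n_b/N\to f_b$. Let $\alpha_\tau$ be the limiting number of blocks of class $\tau$ per site. Let $\bar\pi$ be the average of the $\pi_\kappa$ under the label frequencies. For profiles of class $\tau$ put

$$
\tilde\mu_\tau(b,z,u)=\alpha_\tau^{-1}f_b\,\pi_b^{\rm in}(z)\,q_b(u|z).
$$

Each typical configuration has weight $\exp\{-N[\sum_\tau\alpha_\tau H_{\tilde\mu_\tau}(u|z,b)+O(\zeta)]\}$. So (9) bounds their number from below, while Lemma 1(b) bounds it from above. Comparing the two bounds and letting $\zeta\to0$ gives

$$
\sum_\tau\alpha_\tau D\big(\tilde\mu_\tau(z)\,\|\,\bar\pi^{\otimes d_\tau}\big)\le\sum_\tau\alpha_\tau I_{\tilde\mu_\tau}(u;b\,|\,z). \tag{10}
$$

By continuity, (10) holds for all consistent systems. Indeed, mixing $q_b$ with the product of its prescribed output laws makes it positive and preserves consistency.

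Inequality (10) says that the inputs of a block can be correlated only to the extent that its channel needs to know the labels. The entropy of the labels does not enter.

### 3.4. Dependence between inputs is frozen in time

Take any sequence $N,T\to\infty$, graphs in $\mathcal G_N$ and initial states, and draw $s$ uniformly from $\{0,\dots,T-1\}$. By compactness, along a subsequence the family $(\hat\mu_{\tau,s})$ converges in law to a random family $\mu=(\mu_\tau)$. By Skorokhod's theorem we may take the convergence to be almost sure.

The law of $\mu$ is invariant under time shifts. Also $\hat P_s\to P$, where $P$ is the sum in (5) with $\mu_\tau$ in place of $\nu_\tau[P]$. The theorem therefore follows once we show that

$$
\mu_\tau=\nu_\tau[P]\quad\text{almost surely, for every }\tau. \tag{11}
$$

Let $A$ be the set of spin paths on a finite window, and take the clusters as blocks. Let their channels start from a uniformly random state and then follow (1). Given the state at the start of the window, a configuration of paths $y$ has probability at most $2^Nq_x(y)$. Lemma 1(a) and lower semicontinuity of $D$ then give $\alpha_\tau D(\mu_\tau\|P^{\otimes d_\tau}q)\le\ln2$ on that window.

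Now restrict this bound to a fixed subwindow and send the start of the window to $-\infty$, so that the channel tends to $W_\tau$. Enlarging the subwindow gives

$$
D(\mu_\tau\|\nu_\tau[P])\le\alpha_\tau^{-1}\ln2. \tag{12}
$$

Let $D_g$ be this relative entropy restricted to times $t\ge g$. It is non-increasing in $g$, while its distribution does not depend on $g$. Hence $D_g$ is almost surely constant, and equal to the full relative entropy. Equality in the data processing inequality shows that the density $\mathrm d\mu_\tau/\mathrm d\nu_\tau$ depends only on times $t\ge g$, for every $g$. It is thus measurable with respect to the tail $\sigma$-field $\mathcal T=\bigcap_g\sigma\big((z,u)[g,\infty)\big)$.

Under $\nu_\tau$, the path $u[g,\infty)$ is determined by the inputs and the noise after time $g_0<g$, unless no reset occurs in between. That exception has probability $(1-\delta_\tau)^{g-g_0}$, which vanishes as $g\to\infty$. So $\mathcal T$ lies in the joint tail of the inputs and the noise. These sequences are independent and the noise has trivial tail. Up to null sets, $\mathcal T$ is therefore generated by the tails of $z_1,\dots,z_{d_\tau}$.

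Let $P_\omega$ denote the law $P$ conditioned on its own tail $\sigma$-field, evaluated at the path $\omega$. A $\mathcal T$-measurable density does not change conditional laws given $\mathcal T$. We obtain the first two of the following properties of $\mu_\tau$; the third is proved in Appendix C.

* **(F1)** Given $\mathcal T$, the inputs are independent, with laws $P_{z_j}$.
* **(F2)** Given $z$, the path $u$ has law $W_\tau(\cdot|z)$, and $\mathcal T\subset\sigma(z[0,\infty))$ up to null sets.
* **(F3)** Given $\mathcal T$, each path $u_i$ has law $P_{u_i}$ on every window $[0,L]$.

Only the tail variables of the different inputs can still be correlated.

### 3.5. Absence of frozen dependence

Fix $\mu$ outside a null set, an integer $L$ and a finite set $\Gamma$ of types. We apply (10) with the following choices.

* The blocks are the clusters with types in $\Gamma$. Every remaining spin forms a block of its own, without slots. These spins have frequency $\rho_\Gamma=1-\sum_{\tau\in\Gamma}\alpha_\tau|\tau|$.
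* The alphabet is $A=\{-1,1\}^{[0,L]}$.
* The label of a spin is its actual path on $[s+g,s+g']$, where $L<g<g'$. The profile $b$ of a cluster thus records $(z,u)[g,g']$.
* The law $\pi_\kappa$ is the law of the path on $[0,L]$ under $P$, given the label $\kappa$.

By (F2), every finite path has positive probability under $P$. The label frequencies and the $\pi_\kappa$ are therefore positive, and $\bar\pi$ is the marginal of $P$ on $[0,L]$.

For the blocks without slots we take the channel $\pi_\kappa$. For a cluster we start from the channel $\mu_\tau(u[0,L]\mid z[0,L],b)$.

Let $g'\to\infty$ and then $g\to\infty$. By martingale convergence, $\mu_\tau(\cdot|b)$ tends to $\mu_\tau(\cdot|\mathcal T)$ on $[0,L]$, and the law $\pi_\kappa$ attached to a path $\omega$ tends to $P_\omega$. Both limits hold in mean total variation under $\mu_\tau$; for the second we use that the marginals of $\mu_\tau$ are absolutely continuous with respect to $P$.

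By (F1), the input law $\mu_\tau(z[0,L]\,|\,b)$ then differs from $\pi_b^{\rm in}$ by $o(1)$ on average. By (F3), the output marginals of our channel differ from the prescribed $\pi_\kappa$ by $o(1)$ on average. We make the system exactly consistent by passing each output site through a maximal coupling to its prescribed law. This alters the output with average probability $o(1)$.

The law $\tilde\mu_\tau$ is consequently within $o(1)$ of the law of $(b,z[0,L],u[0,L])$ under $\mu_\tau$. The alphabets of $z$ and $u$ are fixed, so their conditional entropies converge, and (10) yields

$$
\sum_{\tau\in\Gamma}\alpha_\tau D\big(\mu_\tau(z[0,L])\,\|\,P^{\otimes d_\tau}\big)\le\sum_{\tau\in\Gamma}\alpha_\tau I\big(u[0,L];\mathcal T\,\big|\,z[0,L]\big)+\rho_\Gamma(L+1)\ln2. \tag{13}
$$

The last term vanishes as $\Gamma$ grows to include all types.

By (F2) we may replace $\mathcal T$ by $z[0,\infty)$, which can only increase the mutual information. Once $u(0)$ and $z[0,L]$ are known, the rest of $u[0,L]$ is independent of the later inputs. Therefore

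$$
\sum_\tau\alpha_\tau D\big(\mu_\tau(z[0,L])\,\|\,P^{\otimes d_\tau}\big)\le\sum_\tau\alpha_\tau\Big[H\big(u(0)\,\big|\,z[0,L]\big)-H\big(u(0)\,\big|\,z[0,\infty)\big)\Big]. \tag{14}
$$

Each bracket is at most $|\tau|\ln2$, and tends to zero as $L\to\infty$ by martingale convergence. So the right-hand side tends to zero. The left-hand side is non-negative and non-decreasing in $L$, and must vanish for all $L$.

Thus $z[0,\infty)$ has the same law under $\mu_\tau$ and $\nu_\tau[P]$. The density $\mathrm d\mu_\tau/\mathrm d\nu_\tau$ is a function of $z[0,\infty)$, so it equals one. This proves (11), and with it the theorem. ∎

## 4. Stationary states and binary bonds

### 4.1. Exchange of limits

For finite $N$ the process (1) has a unique stationary state. Averaging (7) over this state gives

$$
\big\langle\mathrm{dist}(\hat P_0,\mathcal M[\hat P_0])\big\rangle_{\rm stationary}\to0\qquad(N\to\infty), \tag{15}
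$$

uniformly on $\mathcal G_N$, with no time average. Every limit of the stationary path statistics is therefore a mixture of solutions of (6).

Taking $N\to\infty$ first gives the solution of (3). Its limit points as $t_0\to-\infty$ also solve (6), because the resets make the convergence of the right-hand side uniform in $P$. Hence the limits of large size and long time commute whenever (6) has only one solution. This is a condition on the order parameter equations alone. It requires no estimate of the mixing time of the finite system.

### 4.2. Absence of remanent magnetization

Let $\theta=0$, and let the bonds be $\pm J$ with probabilities $(1\pm\eta)/2$. Suppose that

$$
|\eta|\,(1-\varepsilon)\,c<1-\varepsilon c_2. \tag{16}
$$

Let $P$ solve (6), and let $\bar P$ be its image under a global spin flip. Then $\bar P$ also solves (6).

A slot acts on its cluster through the product of the source path and the sign of the bond. This product has law $\frac12(1+\eta)P+\frac12(1-\eta)\bar P$. Exchanging $P$ and $\bar P$ changes this law by $|\eta|\,\mathrm{TV}(P,\bar P)$ in total variation.

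The tree of section 2 has on average $\bar d=(1-\varepsilon)c/(1-\varepsilon c_2)$ slots. Coupling them one by one gives

$$
\mathrm{TV}(P,\bar P)=\mathrm{TV}(\mathcal M[P],\mathcal M[\bar P])\le|\eta|\,\bar d\;\mathrm{TV}(P,\bar P).
$$

By (16) we have $P=\bar P$. The theorem now shows that the magnetization $m(s)=N^{-1}\sum_i\sigma_i(s)$ obeys

$$
\lim_{N,T\to\infty}\ \sup_{G\in\mathcal G_N}\ \max_{\boldsymbol\sigma(0)}\ \frac1T\sum_{s=0}^{T-1}\langle|m(s)|\rangle=0 \tag{17}
$$

at every positive temperature. No initial state can sustain a magnetization, however carefully it is fitted to the bonds. For unbiased bonds this covers the whole range $\varepsilon c_2<1$, $\varepsilon<1$.

## 5. Discussion

We have shown that, up to the percolation threshold of the reciprocal links, the path equations of [3] remain exact long after the tree picture behind them has failed. This justifies using them for stationary states and for arbitrary initial conditions. The proof uses the Ising rule only through the fact that clusters are finite Markov chains with positive transition probabilities. It therefore applies equally to self-couplings, to other noisy rules on finite alphabets, and to several replicas evolving on one graph.

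The result has limits. It gives no rate of convergence, and away from stationarity it allows a vanishing fraction of exceptional times. It does not say which solution of (6) is selected when there are several. For $\varepsilon c_2>1$ an infinite cluster may remember its initial state, and neither the definition (5) nor our proof applies. That regime remains open.

## Appendix A. Properties of the graph ensemble

Put $M=\sum_ik_i=(c+o(1))N$, and number the incoming links of each site at random. A graph is then specified by choosing $R$ of these $M$ link ends to be reciprocal, pairing them, and giving each other end a source. We must exclude self-loops, repeated links and accidental reciprocal pairs.

For $\varepsilon>0$, each reciprocal pair has relative weight $(\varepsilon c/N)(1+O(1/N))$, and each one-way link has relative weight $((1-\varepsilon)c/N)(1+O(1/N))$. Before the exclusions there are $\binom MR(R-1)!!\,N^{M-R}$ choices. For $R=\rho M$ their total weight is $c^Me^{M\varphi(\rho)+o(N)}$, where

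$$
\varphi(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)+\frac\rho2\ln\frac{\varepsilon\rho}{e}+(1-\rho)\ln(1-\varepsilon).
$$

This function is strictly concave, with its maximum at $\rho=\varepsilon$.

For $\rho$ near $\varepsilon$ the exclusions leave a fraction of the choices that is bounded away from zero. For the pairing this follows from $\sum_ik_i^2=O(N)$ and [21]. For the sources, the excluded events are of three kinds:

* a slot of site $i$ reads $i$ or a reciprocal neighbour of $i$;
* two slots of one site have the same source;
* slots of sites $i$ and $j$ read $j$ and $i$ respectively.

The probabilities of these events sum to $O(1)$, and those involving any given slot sum to $o(1)$. The Lovász local lemma [22] bounds the probability of avoiding them all from below by a positive constant. This proves (G2), and shows that $R/M\to\varepsilon$ in probability.

Before the exclusions, the reciprocal links form a configuration model on a uniformly random subset of the link ends. It converges locally in probability to the tree of section 2 [23]. Conditioning on an event of probability bounded below preserves this convergence, which proves (G1).

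For $\varepsilon=0$ a reciprocal pair has weight $O(N^{-2})$. Then $R=o(N)$ and (G1) is immediate, while the proof of (G2) is unchanged.

## Appendix B. Proof of Proposition 2

Fix a labelling and a list of profiles $(b_a)$. There are at most $e^{(C-1)N}$ choices, for some constant $C$. Let $\mathbf P$ be the uniform measure on the set $\Omega=\prod_a\Omega_a$ of wirings compatible with this choice. The probability of a subset of $\Omega$ is at most its $\mathbf P$-measure.

Write $q_a$, $\pi_a^{\rm in}$ and $\pi_a$ for the channel, input law and output law of block $a$. Let $\delta\le1/2$ be a positive lower bound for all channel entries, and put $\lambda=2/\delta$.

We use $m$ replicas $Y=(y^1,\dots,y^m)$, where $m$ is large but independent of $N$. Let $\mathcal U$ be the event in Lemma 1(c) with tolerance $1/m$, for the channels $q_b$ together with all channels that have a constant output. This event does not depend on the labelling.

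Put $\Pi=\prod_a\pi_a^{\otimes m}$. Let $\Lambda$ be the set of $Y$ for which, for every label $\kappa$, the empirical law of $Y_i\in A^m$ over the sites with that label is within factors $\exp(\pm N^{-1/3})$ of $\pi_\kappa^{\otimes m}$. Consistency and Chebyshev's inequality give $\Pi(\Lambda)\to1$. For $Y\in\Lambda$ and uniform $x_a\in\Omega_a$,

$$
\mathbf P(Y_{x_a}=z)=e^{o(1)}(\pi_a^{\rm in})^{\otimes m}(z), \tag{B.1}
$$

uniformly. For a set $S$ of blocks define

$$
w_a(Y,x_a)=\prod_{r=1}^m\frac{q_a(y^r_a|y^r_{x_a})}{\pi_a(y_a^r)}\ge\delta^m,\qquad Z_S=\sum_{Y\in\Lambda}\Pi(Y)\prod_{a\in S}w_a(Y,x_a).
$$

**Claim.** *Let $\rho>0$. If $m$ and then $N$ are large enough, every $B\subset\Omega\cap\mathcal U$ with $\mathbf P(B)\ge e^{-CN}$ contains a wiring with $Z_{\rm all}\ge e^{-\rho mN}$.*

### B.1. A one-block inequality

Let $T_a$ be the $m$-fold tensor power of the Markov kernel $u\mapsto\pi_a^{\rm in}(z)q_a(u|z)/\pi_a(u)$. For every probability density $h$ relative to $(\pi_a^{\rm in})^{\otimes m}$, and every law $\phi$ of the output, we have

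$$
\sum_u\phi(u)\ln T_a(h^\lambda)(u)\ge-\lambda D(\phi\|\pi_a^{\otimes m}). \tag{B.2}
$$

To see this we use reverse hypercontractivity [17, Corollary 1.11]. It states that every tensor power $\mathcal N$ of the operator $(1-\delta)\mathrm{Id}+\delta\,\mathbb E$ on a finite probability space obeys $\|\mathcal Nf\|_{p'}\ge\|f\|_p$ for $f\ge0$, whenever $p'<p<1$ and $(1-p')(1-\delta)\le1-p$. The values $p=-p'=1/\lambda$ satisfy this condition.

Our kernel is at least $\delta\pi_a^{\rm in}(z)$. Hence $T_a=T'\mathcal N$, where $T'$ is a Markov kernel carrying $\pi_a^{\otimes m}$ to $(\pi_a^{\rm in})^{\otimes m}$. By Jensen's inequality for $T'$,

$$
\sum_u\pi_a^{\otimes m}(u)\,[T_a(h^\lambda)(u)]^{-1/\lambda}\le\|\mathcal N(h^\lambda)\|_{-1/\lambda}^{-1/\lambda}\le\|h^\lambda\|_{1/\lambda}^{-1/\lambda}=1.
$$

The variational formula for relative entropy now gives (B.2). This way of combining the two inequalities follows [18].

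### B.2. Proof of the claim

We choose the sources one block at a time, keeping $\mathbf P(B|x_S)>0$, and follow the quantity

$$
\Delta=2N-\ln Z_S-\lambda\ln\mathbf P(B|x_S).
$$

Let $\langle\cdots\rangle_S$ be the average under the normalized weights in $Z_S$. Extend $x_S$ to a wiring in $B\subset\mathcal U$. Freezing the values outside $S$ amounts to using constant channels there, so the sum over the values inside $S$ is at most $e^{N/m}$ for each replica. Under $\langle\cdots\rangle_S$, the values outside $S$ therefore have density at most $e^N/Z_S$ relative to $\Pi$. This gives $\Delta\ge N$ and

$$
D\big(\text{law of }Y_{S^c}\,\|\,\Pi_{S^c}\big)\le N-\ln Z_S\le\Delta-N. \tag{B.3}
$$

We show that some block can be added so that

$$
\Delta_{\rm new}\le\Big(1+\frac{\lambda}{n-|S|}\Big)\Delta. \tag{B.4}
$$

For $a\notin S$ put $f_a(x_a)=\mathbf P(B|x_S,x_a)/\mathbf P(B|x_S)$, which has mean one. Adding block $a$ with sources $x_a$ lowers $\Delta$ by $\ln[\langle w_a\rangle_Sf_a^\lambda]$. If $f_a(x_a)\ge\delta^{-m}$ for some $a$ and $x_a$, that choice does not increase $\Delta$. We may thus assume that all $f_a\le\delta^{-m}$.

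Define the probability density

$$
h_a(z;Y)=\frac{\mathbf E_{x_a}[f_a(x_a)\mathbf 1\{Y_{x_a}=z\}]}{(\pi_a^{\rm in})^{\otimes m}(z)}.
$$

Jensen's inequality given $Y_{x_a}$, together with (B.1), shows that $\mathbf E_{x_a}[w_af_a^\lambda]\ge e^{-o(1)}T_a(h_a^\lambda)(Y_a)$. A second use of Jensen's inequality gives

$$
\max_{x_a}\ln[\langle w_a\rangle_Sf_a^\lambda]\ge\big\langle\ln T_a(h_a^\lambda)(Y_a)\big\rangle_S-o(1). \tag{B.5}
$$

Since $h_a$ depends on $Y$, we cannot yet apply (B.2). We remove this dependence by conditioning on a few sites, as in the pinning method [19].

For each of the finitely many patterns of source labels, sample $j$ independent uniform tuples of sites with that pattern. Let $R$ be the set of all sampled sites. Because $f_a$ is bounded, the sample averages estimate every entry of $h_a$ from $Y_R$ with mean square error $O(1/j)$, uniformly in $a$ and $Y$. For some choice of $R$, the conditional means $\tilde h_a=\langle h_a|Y_R\rangle_S$ therefore have mean square error $O(1/j)$ on average over $a\notin S$.

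The $\tilde h_a$ are densities. On the compact set of densities $T_a(h^\lambda)\ge\delta^m$, so $\ln T_a(h^\lambda)$ is Lipschitz in $h$. We can thus choose $j$, independent of $N$, so that replacing $h_a$ by $\tilde h_a$ in (B.5) costs at most 1 on average over $a$.

Now apply (B.2) conditionally on $Y_R$. Superadditivity of relative entropy with respect to a product measure gives, with (B.3),

$$
\sum_{a\notin S}\big\langle D(\text{law of }Y_a\text{ given }Y_R\,\|\,\pi_a^{\otimes m})\big\rangle_S\le\Delta-N+H(Y_R)=\Delta-N+O(1).
$$

For some $a$ and $x_a$ we therefore have

$$
\Delta_{\rm new}-\Delta\le\frac{\lambda(\Delta-N+O(1))}{n-|S|}+2.
$$

Since $\lambda\ge4$ and $n\le N$, this implies (B.4).

Initially $\Delta\le(\lambda C+3)N$. We iterate (B.4) until $\lceil\gamma n\rceil$ blocks remain, at which point $\Delta\le\gamma^{-\lambda}(\lambda C+3)N$. We then complete $x_S$ to any wiring in $B$. Using $w_a\ge\delta^m$ for the remaining blocks,

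$$
\ln Z_{\rm all}\ge-\gamma^{-\lambda}(\lambda C+3)N-m(\gamma N+1)\ln(1/\delta).
$$

Choosing $\gamma$ small and then $m$ large proves the claim.

### B.3. Typical configurations

Let $Z'$ be the contribution to $Z_{\rm all}$ of those $Y$ in which at least $m/2$ replicas are not $\zeta$-typical. By (B.1), $\mathbf EZ'$ is at most $e^{o(N)}$ times the probability of this event when all pairs $(z,u)$ are drawn independently from $\pi_a^{\rm in}q_a$. In that model each replica is atypical with probability at most $e^{-\zeta^2N}$, by Hoeffding's inequality. Outside a set $E$ with $\mathbf P(E)\le e^{-CN}$ we thus have

$$
Z'\le e^{(C+1)N-\zeta^2mN/2}.
$$

If a wiring in $\mathcal U$ violates (9), the other $Y$ contribute at most $2^me^{N-\zeta mN/2}$. For large $m$ the two contributions sum to less than $e^{-\zeta^2mN/4}$.

By the claim with $\rho=\zeta^2/4$, the wirings in $(\Omega\cap\mathcal U)\setminus E$ that violate (9) have $\mathbf P$-measure less than $e^{-CN}$. Summing over labellings and profiles, the proposition fails with probability at most $\mathrm{Prob}(\mathcal U^c)+2e^{-N}$, which tends to zero. ∎

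## Appendix C. Proof of (F3)

This is the classical argument for Pinsker $\sigma$-fields [20]. Put $V=(z,u)$ and $U=u_i$. Entropies are computed under $\mu_\tau$ and then averaged over $\mu$, which makes them shift invariant.

The numbers $a_g=I(U(0);V[g,\infty)\mid U[1,\infty))$ are non-increasing in $g$. By the chain rule,

$$
\sum_{j=1}^ga_j=I\big(U[0,g);V[g,\infty)\,\big|\,U[g,\infty)\big)\le I\big(V[0,g);V[g,\infty)\big)=H(V[0,g))-g\,H\big(V(0)\,\big|\,V[1,\infty)\big).
$$

The last expression is $o(g)$, so $a_g\to0$. Using the chain rule again, for every $g$ the path $U[0,g)$ is independent of $\mathcal T$ given $U[g,\infty)$.

For $g>L$, the law of $U[0,L]$ given $\mathcal T$ is therefore the conditional expectation, given $\mathcal T$, of its law given $U[g,\infty)$. Letting $g\to\infty$ shows that it equals the law of $U[0,L]$ given the tail of $U$ alone.

Finally, the law of $U$ under $\mu_\tau$ is at most $P/\alpha_\tau$, so it has finite entropy relative to $P$. The argument following (12) shows that its density with respect to $P$ is tail measurable. Its conditional law given the tail is therefore $P_U$. ∎
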